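\documentclass[a4paper,UKenglish]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\title{Rotations in Plane Spanning Trees}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{}

\begin{document}
\maketitle

\begin{abstract}
A rotation replaces an edge of a plane spanning tree by an edge with a common endpoint, such that the result is again a plane spanning tree. We show that on $n$ points in convex position any two plane spanning trees are at most $\lfloor (5n-7)/3\rfloor$ rotations apart. The previous bound, by Aichholzer, Dorfer, and Vogtenhuber [GD~2025], was $\frac74(n-1)$. The leading constant $\frac53$ was known only for flips that may exchange disjoint edges.

The bound follows from a finer statement. Root both trees at the same point, and let $\delta$ be the number of vertices whose parent differs. Then $\frac53\delta$ rotations suffice, and all other vertices keep their parents throughout. The proof encodes rooted plane trees as laminar families of intervals, so that crossings and cycles become the same kind of obstruction. We do not determine the diameter: the best published lower bound is $(\frac{11}{7}-o(1))n$.
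\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $S$ is a set of $n\ge 3$ points in the plane in convex position, and edges are straight-line segments. A spanning tree on $S$ is \emph{plane} if no two of its edges cross. A \emph{convex hull edge} joins two points that are consecutive on the boundary of the convex hull of $S$.

\subparagraph*{Flip Graphs of Plane Spanning Trees.}
A \emph{flip} exchanges one edge of a plane spanning tree for another edge and must result in a plane spanning tree. It is \emph{compatible} if the two exchanged edges do not cross, and it is a \emph{rotation} if they have a common endpoint. Each of the three operations defines a graph on the plane spanning trees of $S$: the \emph{flip graph}, the \emph{compatible flip graph}, and the \emph{rotation graph}. Every rotation is a compatible flip. Hence an upper bound on distances in the rotation graph applies to all three graphs, and so does a lower bound on distances in the flip graph.

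\subparagraph*{Connectedness and Diameter.}
All three graphs are connected, with diameter at most $2n-4$~\cite{AF} and at least $\lfloor\frac32n\rfloor-5$~\cite{HHMMN}. For the flip graph, the upper bound was lowered by sublinear terms in~\cite{ABB,BGNP}, and to about $1.95n$ in~\cite{BMPW}. Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber~\cite{BKUV} then proved the bound $\frac53n-3$. The best published lower bound is $(\frac{11}{7}-o(1))n$~\cite{BDKUV}.

Aichholzer, Dorfer, and Vogtenhuber~\cite{ADV} studied the constrained operations. They obtained $\frac53n-2$ for compatible flips and $\frac74(n-1)$ for rotations, and they asked whether the diameters of the different flip types coincide. Their two bounds come from different pairings of the edges of the initial tree $T_{\text{in}}$ with those of the target tree $T_{\text{tar}}$. For compatible flips they follow~\cite{BKUV} and pair edges through the convex hull edges that they cover. For rotations this is not suitable, since paired edges can be disjoint. They therefore root both trees and pair the two parent edges of each vertex. The pairs fall into four classes, any one of which can be rotated with one step per pair while all other pairs take two steps.

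\subparagraph*{Happy Edges and Complexity.}
An edge is \emph{happy} if it belongs to both $T_{\text{in}}$ and $T_{\text{tar}}$. Shortest compatible flip sequences preserve happy edges~\cite{ADV}, but shortest rotation sequences~\cite{ADV} and shortest flip sequences~\cite{ADKRV} sometimes have to remove them. Computing distances is NP-hard in all three graphs~\cite{BDKUV}.

\subparagraph*{Contribution and Outline.}
We show that rotations alone achieve the leading constant $\frac53$.

\begin{theorem}\label{thm:main}
Let $T_{\text{in}}$ and $T_{\text{tar}}$ be plane spanning trees on $S$, both rooted at an arbitrary point $r\in S$. Let $\delta$ be the number of vertices whose parents in the two trees differ. Then there is a rotation sequence from $T_{\text{in}}$ to $T_{\text{tar}}$ of length at most $\frac53\delta$. Each rotation in it changes the parent of one of these $\delta$ vertices and of no other vertex. The sequence can be computed in polynomial time.
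\end{theorem}

\begin{theorem}\label{thm:diam}
The rotation graph of $n\ge3$ points in convex position has diameter at most $\lfloor(5n-7)/3\rfloor$.
\end{theorem}

Theorem~\ref{thm:diam} improves both diameter bounds of~\cite{ADV}, the one for compatible flips only in the additive term. It is within one flip of the bound of~\cite{BKUV} for unrestricted flips, and its proof uses neither of these papers' results. It falls short of answering the question of~\cite{ADV}: the three upper bounds now have the same leading constant, but we do not show that the three diameters do.

We keep the pairing by parent edges and the classes of~\cite{ADV}. The new step is to treat two of their four classes, the diving and the jumping pairs, at the same time. This is the counterpart for rotations of the treatment of crossing pairs in~\cite{BKUV}, where the division into three classes originates. Section~\ref{sec:laminar} introduces the encoding by intervals that makes this possible. Section~\ref{sec:rotations} proves the two theorems, and Section~\ref{sec:consequences} draws two consequences.

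\section{Rooted Trees as Laminar Families}\label{sec:laminar}

Fix a root $r\in S$. Label the points $1,\dots,n$ along the convex hull such that $r$ has label $n$, and let $0$ be a second label of $r$. Put $V=\{1,\dots,n-1\}$.

We represent the edge from a vertex to its parent by an interval that stops just short of the parent. For $v\in V$ and $p\in\{0,\dots,n\}\setminus\{v\}$, the \emph{arm} from $v$ to $p$ is the real interval
\[
\big[v,\;p-\tfrac13\big]\quad\text{if } p>v,
\qquad\qquad
\big[p+\tfrac13,\;v\big]\quad\text{if } p<v .
\]
In the first case the arm \emph{points right}, and in the second case it \emph{points left}. We call $v$ its \emph{anchor} and $p$ its \emph{parent}. The anchor is the only integer endpoint of an arm. The other endpoint is either a left endpoint in $\mathbb Z+\frac13$ or a right endpoint in $\mathbb Z+\frac23$.

Two intervals \emph{clash} if they intersect and neither contains the other. A \emph{system} $A$ assigns to every $v\in V$ an arm $A(v)$ with anchor $v$, such that no two of the arms clash. For example, the arms from $1$ to $2$ and from $2$ to $1$ are $[1,\frac53]$ and $[\frac43,2]$. They clash, so a system cannot contain this cycle. Systems in which all arms point right are the bracket vectors of Huang and Tamari~\cite{HT} in a different notation.

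\begin{lemma}\label{lem:inside}
Let $I$ and $K$ be arms with different anchors that do not clash. If $I$ contains the anchor of $K$, then $K\subsetneq I$.
\end{lemma}

\begin{proof}
The anchor of $K$ is an interior point of $I$ and an endpoint of $K$. Hence the two arms intersect and $I\not\subseteq K$.
\end{proof}

A \emph{step at $v$} replaces the arm of $v$ in a system by another arm with anchor $v$, such that the result is a system. Steps are reversible. By the next lemma, we may work with systems and steps in place of trees and rotations.

\begin{lemma}\label{lem:model}
\begin{enumerate}
\item[(i)] Let $T$ be a plane spanning tree rooted at $r$, and let $p(v)\in\{1,\dots,n\}$ be the parent of $v\in V$. Then the arms from $v$ to $p(v)$ form a system.
\item[(ii)] For every system, the edges that join each $v\in V$ to the parent of its arm form a plane spanning tree on $S$. If this tree is rooted at $r$, the parent of $v$ is the parent of its arm.
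\item[(iii)] A step at $v$ either leaves this tree unchanged or is a rotation that changes only the parent of~$v$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(i)} Suppose that two arms $[a,b]$ and $[c,d]$ clash, where $a<c\le b<d$. They belong to the edges from $\lfloor a\rfloor$ to $\lceil b\rceil$ and from $\lfloor c\rfloor$ to $\lceil d\rceil$. Since their anchors differ, $\lfloor c\rfloor<\lceil b\rceil$. The two edges do not cross, so one of the following holds.
\begin{itemize}
\item $\lfloor a\rfloor=\lfloor c\rfloor$. Then $u=a$ is an integer and $c=u+\frac13$. For $v=d$ we get $p(v)=u$ and $u<p(u)\le v$.
\item $\lceil b\rceil=\lceil d\rceil$. Then $u=d$ is an integer and $b=u-\frac13$. For $v=a$ we get $p(v)=u$ and $v\le p(u)<u$.
\end{itemize}
In both cases $v$ is a child of $u$, and $p(u)$ equals $v$ or lies strictly between $u$ and $v$. The path in $T$ from $p(u)$ to the root $n>\max\{u,v\}$ does not cross the edge $uv$. It therefore contains $u$ or $v$. This makes $u$ a proper ancestor of itself, a contradiction.

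\textbf{(ii)} Let $A$ be a system and let $p(v)$ be the parent of $A(v)$. Suppose that $p$ has a cycle, and let $u$ be its smallest vertex. Then $A(u)$ points right, contains $u$, and does not contain $p(u)$. So the cycle has a vertex $w\notin A(u)$ with $p(w)\in A(u)$. By the choice of $u$ we have $u\le p(w)<p(u)\le w$. The arm $A(w)=[p(w)+\frac13,w]$ shares the point $p(w)+\frac12$ with $A(u)$. It contains $w\notin A(u)$ and misses $u\in A(u)$. Hence the two arms clash, a contradiction.

Consequently, iterating $p$ leads from every vertex to $0$ or $n$, that is, to $r$. The $n-1$ edges thus form a spanning tree with the stated parents.

Suppose that two of these edges cross. Then their endpoints have labels $a<b<c<d$, where one edge joins $a$ to $c$ and the other joins $b$ to $d$. Both arms contain $b+\frac12$, only the first contains $a+\frac12$, and only the second contains $d-\frac12$. So they clash, again a contradiction.

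\textbf{(iii)} By (ii), we have a plane spanning tree before and after the step. The old and the new edge are both incident to $v$. They coincide exactly if the step exchanges the parents $0$ and $n$.
\end{proof}

The reflection $x\mapsto n-x$ maps systems to systems and exchanges the two directions. We use this symmetry freely. It is the reason for giving the root two labels.

\section{Bounding the Diameter of the Rotation Graph}\label{sec:rotations}

Let $A$ and $B$ be two systems. A vertex $v\in V$ is \emph{active} if $A(v)\ne B(v)$. Otherwise the vertex and its arm are \emph{fixed}. We partition the set $U$ of active vertices into three sets:
\begin{itemize}
\item $L$ contains those for which both arms point right,
\item $R$ contains those for which both arms point left, and
\item $O$ contains those for which the two arms point in opposite directions.
\end{itemize}
In the terminology of~\cite{ADV}, the sets $L$ and $R$ correspond to the left-attached and the right-attached pairs, and $O$ is the union of the diving and the jumping pairs.

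\begin{proposition}\label{prop:three}
For each $X\in\{L,R,O\}$ there is a sequence of at most $2|U|-|X|$ steps from $A$ to $B$, all of them at active vertices.
\end{proposition}

We prove this for $L$ and $R$ in Section~\ref{sec:LR} and for $O$ in Section~\ref{sec:O}.

\subsection{The Sets $L$ and $R$}\label{sec:LR}

By symmetry it suffices to consider $L$. We first treat the case in which every active vertex belongs to $L$.

\begin{lemma}\label{lem:parallel}
Let $A'$ and $B'$ be systems that differ only at vertices at which both point right. Then $A'$ can be transformed into $B'$ by one step at each vertex at which they differ.
\end{lemma}

\begin{proof}
We use induction on the number of vertices at which the systems differ. Let $v$ be the largest such vertex. Its two arms are nested. Since steps are reversible, we may assume that $B'(v)\subsetneq A'(v)$.

We claim that replacing $A'(v)$ by $B'(v)$ in $A'$ is a step. Let $u\ne v$. If $A'(u)=B'(u)$, then this arm does not clash with $B'(v)$, because $B'$ is a system. Otherwise $u<v$. If $A'(u)$ intersects $B'(v)\subseteq[v,n]$, then it contains $v$. Lemma~\ref{lem:inside} then gives $A'(u)\supseteq A'(v)\supseteq B'(v)$, so there is no clash.

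After this step the systems differ at one vertex fewer.
\end{proof}

To reach the situation of Lemma~\ref{lem:parallel}, we give each vertex of $U\setminus L$ the same right-pointing arm in both systems. Without fixed vertices this would be the arm from $v$ to $v+1$. In general it has to pass over some fixed arms.

For $v\in U$, define vertices $q_0<q_1<\dots<q_k$ as follows. Put $q_0=v$. As long as some fixed arm has the left endpoint $q_j+\frac13$, let $F_{j+1}=[q_j+\frac13,\,q_{j+1}]$ be the longest such arm. When there is none, stop and put $k=j$. The \emph{parking arm} of $v$ is the arm from $v$ to $q_k+1$, that is,
\[
P(v)=\big[v,\;q_k+\tfrac23\big].
\]
It depends only on $v$ and the fixed arms, and it contains $F_1,\dots,F_k$.

\begin{lemma}\label{lem:park}
Let $v\in U$. Let $C$ be a system that contains all fixed arms and in which the arm of every active vertex $u>v$ points right. Then replacing $C(v)$ by $P(v)$ gives a system.
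\end{lemma}

\begin{proof}
Suppose that $I=C(u)$ clashes with $P(v)$ for some $u\ne v$. Then $I\not\subseteq P(v)$, and some endpoint $z$ of $I$ lies in the interior of $P(v)$. As $z$ is a multiple of $\frac13$, it lies in one of $F_1,\dots,F_k$ or equals $q_k+\frac13$.

Assume that $z\in F_i$. The arms $I$ and $F_i$ both belong to $C$, and $I\not\subseteq F_i$. Hence $F_i\subsetneq I$, so $z$ is also an endpoint of $F_i$. It is not the anchor $q_i$ of $F_i$, because different arms of $C$ have different anchors. Thus $z=q_{i-1}+\frac13$.

In all cases, therefore, $z=q_j+\frac13$ for some $j\in\{0,\dots,k\}$. So $I$ points left, and its anchor satisfies $u>q_j\ge v$. By the assumption on $C$, the arm $I$ is fixed. If $j=k$, this contradicts the definition of $k$. If $j<k$, then $I\not\subseteq P(v)$ shows that $I$ is longer than $F_{j+1}$, which contradicts the choice of $F_{j+1}$.
\end{proof}

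\begin{proof}[Proof of Proposition~\ref{prop:three} for $X=L$]
Start with $A$, and replace the arms of the vertices in $U\setminus L$ by their parking arms, in decreasing order of the vertices. When $v$ is processed, every larger active vertex lies in $L$ or has already been processed. Its arm thus points right, and Lemma~\ref{lem:park} applies. We reach a system $A'$ in at most $|U|-|L|$ steps.

In the same way we reach a system $B'$ from $B$. The systems $A'$ and $B'$ differ exactly on $L$, where both point right. By Lemma~\ref{lem:parallel}, they are connected by $|L|$ steps. The total is at most $2(|U|-|L|)+|L|=2|U|-|L|$.
\end{proof}

\subsection{The Set $O$}\label{sec:O}

Again we first treat the case in which every active vertex belongs to the chosen set.

\begin{lemma}\label{lem:opposite}
Let $A'$ and $B'$ be systems that differ only at vertices at which they point in opposite directions. Then $A'$ can be transformed into $B'$ by one step at each vertex at which they differ.
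\end{lemma}

\begin{proof}
Let $W\ne\emptyset$ be the set of vertices at which the systems differ. We find a vertex $w\in W$ such that $B'(w)$ is disjoint from $A'(u)$ for all $u\in W\setminus\{w\}$. All arms of $A'$ with an anchor outside $W$ also belong to $B'$, so they do not clash with $B'(w)$ either. Replacing $A'(w)$ by $B'(w)$ is then a step, and the lemma follows by induction on $|W|$.

Consider the inclusion-maximal arms among $\{A'(u): u\in W\}$. They are pairwise disjoint. Let $w_1<\dots<w_m$ be their anchors. We distinguish three cases.

\textbf{Case 1: $A'(w_1)$ points right.} Then every arm $A'(u)$ with $u\in W$ lies in $[w_1,n]$. If $u\ne w_1$, it does not have the endpoint $w_1$, so it lies in $(w_1,n]$. The arm $B'(w_1)$ points left and thus lies in $[0,w_1]$. We take $w=w_1$.

\textbf{Case 2: $A'(w_m)$ points left.} This is symmetric to Case~1.

\textbf{Case 3: $A'(w_1)$ points left and $A'(w_m)$ points right.} Then there are consecutive anchors $x=w_i$ and $y=w_{i+1}$ such that $A'(x)$ points left and $A'(y)$ points right. Every arm $A'(u)$ with $u\in W$ lies in $[0,x]$ or in $[y,n]$. Among these arms only $A'(x)$ contains $x$, and only $A'(y)$ contains $y$.

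The arm $B'(x)$ points right and the arm $B'(y)$ points left. If $y\in B'(x)$ and $x\in B'(y)$, then by Lemma~\ref{lem:inside} each of them is a proper subset of the other, which is impossible. So $B'(x)\subseteq[x,y)$ or $B'(y)\subseteq(x,y]$. We take $w=x$ in the first case and $w=y$ in the second.
\end{proof}

This time we do not park the remaining vertices on the convex hull. We only turn their arms around, which is always possible.

\begin{lemma}\label{lem:reverse}
For every system $C$ and every $v\in V$, there is a step at $v$ that reverses the direction of its arm.
\end{lemma}

\begin{proof}
By symmetry, assume that $C(v)$ points right. The arms of $C$ other than $C(v)$ that contain $v$ form a chain under inclusion. Let $I$ be the smallest of them, or let $I=[0,n]$ if there is none. The left endpoint of $I$ is $z$ or $z+\frac13$ for an integer $z<v$. Let $K=[z+\frac13,\,v]$ be the arm from $v$ to $z$. Then $K\subseteq I$.

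We show that $K$ does not clash with any arm $H\ne C(v)$ of $C$. If $v\in H$, then $H\supseteq I\supseteq K$. Now assume that $v\notin H$ and that $H$ intersects $K$. Then $H$ lies to the left of $v$. It intersects $I$ and does not contain $I$, so $H\subsetneq I$.

The left endpoint of $H$ is not $z$. Indeed, $z\in I$ only if $z=0$ or $z$ is the anchor of $I$, and in neither case is $z$ an endpoint of $H$. So the left endpoint of $H$ is at least $z+\frac13$, and $H\subseteq K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three} for $X=O$]
Start with $B$ and apply Lemma~\ref{lem:reverse} once to each vertex of $L\cup R$, in any order. This gives a system $M$ after $|U|-|O|$ steps.

The systems $A$ and $M$ agree on all fixed vertices. At every active vertex they point in opposite directions: on $O$ because $M$ agrees with $B$ there, and on $L\cup R$ because these arms have been reversed. By Lemma~\ref{lem:opposite}, they are connected by $|U|$ steps. Going from $A$ to $M$ and then back to $B$ takes $2|U|-|O|$ steps.
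\end{proof}

\subsection{Combining the Three Sets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ and $B$ be the systems that Lemma~\ref{lem:model}(i) assigns to $T_{\text{in}}$ and $T_{\text{tar}}$. A vertex is active exactly if its two parents differ, so $|U|=\delta$. The largest of $L$, $R$, and $O$ has at least $\delta/3$ elements. Proposition~\ref{prop:three} therefore gives a sequence of at most $\frac53\delta$ steps, all at active vertices.

By Lemma~\ref{lem:model}(iii), this is a rotation sequence of the required form once we omit the steps that do not change the tree. Every step is specified explicitly in the proofs above and can be found in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
The tree $T_{\text{in}}$ has a convex hull edge. To see this, root it anywhere and take a shortest arm of its system. By Lemma~\ref{lem:inside}, this arm contains no integer other than its anchor, so its edge joins two consecutive points.

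Relabel the points such that this edge joins $1$ and $n$, and root both trees at $n$. If the parent of $1$ in $T_{\text{tar}}$ is not $n$, replace the parent edge of $1$ by the edge from $1$ to $n$. This is a rotation, since a convex hull edge crosses no edge and the root is not a descendant of $1$.

Now vertex $1$ has the same parent in both trees, so $\delta\le n-2$. By Theorem~\ref{thm:main}, the rotation distance of the original trees is at most
\[
1+\Big\lfloor\frac{5(n-2)}{3}\Big\rfloor=\Big\lfloor\frac{5n-7}{3}\Big\rfloor .\qedhere
\]
\end{proof}

\section{Happy Edges and Approximation}\label{sec:consequences}

Call a happy edge \emph{consistent} for a root $r$ if the same endpoint is the parent in both trees. A vertex has the same parent in both trees exactly if its parent edge in $T_{\text{in}}$ is a consistent happy edge. Hence $\delta$ equals $|T_{\text{in}}\setminus T_{\text{tar}}|$ plus the number of happy edges that are not consistent, and the sequence of Theorem~\ref{thm:main} never removes a consistent happy edge.

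\begin{corollary}\label{cor:approx}
Suppose that for some root all happy edges are consistent, for instance because the two trees have no common edge. Then one can compute in polynomial time a rotation sequence that preserves all happy edges and has length at most $\frac53|T_{\text{in}}\setminus T_{\text{tar}}|$. Its length is within a factor of $\frac53$ of the flip distance, the compatible flip distance, and the rotation distance.
\end{corollary}

\begin{proof}
Try all $n$ roots and apply Theorem~\ref{thm:main} to a suitable one, for which $\delta=|T_{\text{in}}\setminus T_{\text{tar}}|$. Every flip sequence has at least this many flips.
\end{proof}

The assumption cannot be dropped, since there are pairs of trees with compatible flip distance $2|T_{\text{in}}\setminus T_{\text{tar}}|$~\cite{BMPW}.

The bound improves when one of the three sets is empty. Call a plane spanning tree \emph{increasing} if the points can be labeled $1,\dots,n$ along the convex hull such that, with root $n$, every other vertex has a larger label for its parent than for itself.

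\begin{corollary}
An increasing tree has rotation distance at most $\frac32(n-1)$ from every plane spanning tree on $S$.
\end{corollary}

\begin{proof}
For this labeling all arms of the increasing tree point right, so $R=\emptyset$. One of $L$ and $O$ thus contains at least half of $U$, and Proposition~\ref{prop:three} gives at most $\frac32|U|\le\frac32(n-1)$ steps.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have lowered the upper bound on the diameter of the rotation graph from $\frac74(n-1)$ to $\lfloor(5n-7)/3\rfloor$. The diameters for flips, compatible flips, and rotations are now all known to lie between $(\frac{11}{7}-o(1))n$ and $\frac53n$. The following questions are not settled here.

\begin{enumerate}
\item Do the three diameters agree up to lower-order terms? In a system, a vertex with children on both sides cannot be parked on either of its convex hull edges. This is what keeps our argument from handling arbitrary conflict-free sets of pairs, as is done for unrestricted flips in~\cite{BKUV}.
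\item What is the best constant in Theorem~\ref{thm:main}? Since $\delta\le n-1$, it is at least $\frac{11}{7}$ by~\cite{BDKUV}.
\item Can the factor $\frac53$ of Corollary~\ref{cor:approx} be achieved as an approximation ratio for all pairs of trees?
\end{enumerate}

\end{document}
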